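\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}

\title[A short construction of senders]{A short construction of senders\\ for asymmetric tuples of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $q$-coloring of the edges of a graph is \emph{$(H_1,\ldots,H_q)$-free} if no color $i$ contains a copy of $H_i$. Signal senders and determiners are gadget graphs in which all such colorings behave in a prescribed way on one or two edges. Boyadzhiyska and Lesgourgues proved that these gadgets exist for every tuple of cliques. We give a short proof of their theorem that uses only Ramsey's theorem and the pigeonhole principle and obtains all the gadgets from one construction. Combined with hypergraphs of large girth and large chromatic number, the argument also proves their conjecture that the gadgets exist for every tuple of $3$-connected graphs.
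\end{abstract}

\maketitle

\section{Introduction}

Let $\cT=(H_1,\ldots,H_q)$ be a tuple of graphs. A coloring of the edges of a graph $G$ with colors from $[q]=\{1,\ldots,q\}$ is \emph{$\cT$-free} if there is no $i$ for which the edges of color $i$ contain a copy of $H_i$. When $G$ has no such coloring, it is called \emph{$q$-Ramsey} for $\cT$. Ramsey's theorem~\cite{Ramsey} states that every sufficiently large complete graph is $q$-Ramsey for $\cT$.

Much of what is known about minimal Ramsey graphs is proved with two kinds of gadgets. A \emph{signal sender} forces two edges to have equal colors, or distinct colors, in every $\cT$-free coloring, and a \emph{determiner} restricts the color of a single edge. For pairs of cliques, these gadgets are due to Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL} and to Burr, Faudree, and Schelp~\cite{BFS}. Burr, Ne\v{s}et\v{r}il, and R\"odl~\cite{BNR} treated pairs of $3$-connected graphs, and R\"odl and Siggers~\cite{RS} allowed any number of colors in the symmetric case, where all the $H_i$ are the same.

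The problem of constructing senders for arbitrary tuples of cliques was posed in~\cite{BBCGLL} and solved by Boyadzhiyska and Lesgourgues~\cite{BL}, who applied their gadgets to the number and the minimum degree of minimal Ramsey graphs and to Ramsey equivalence. The purpose of this article is to give a short, self-contained proof of their result. It is stated as Theorem~\ref{thm:main}, after the necessary definitions.

\subsection{Earlier proofs}

The proof in~\cite{BL} is an induction on the number of colors. It relies on the two-color gadgets of~\cite{BEL,BFS}, on a construction from~\cite{RS} involving hypergraphs of large girth, and on the theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR76} on Ramsey graphs with small clique number. Its main part is a case analysis of the digraph of color pairs that can occur on two edges, carried through a sequence of intermediate gadgets.

Related gadgets have since been built in more general settings, with applications to computational complexity. Barsukov, Mottet, and Perinti~\cite{BMP} handle monochromatic cliques and odd cycles using infinite homogeneous structures, their Ramsey properties, and compactness. Barsukov, Feller, Hadek, and Perinti~\cite{BFHP} handle arbitrary finite families of edge-colored cliques using Ramsey theory and a notion of homotopy between polymorphisms.

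Our proof needs none of these tools, and it has neither an induction on the number of colors nor a case analysis. We build a graph together with one $\cT$-free coloring $\chi$, and compare an arbitrary $\cT$-free coloring $\phi$ with $\chi$. The pigeonhole principle shows that $\phi$ is a function of $\chi$ on some set of edges, whose location we do not control. A counting argument (Lemma~\ref{lem:test}) then shows that this function is a permutation, and that the same relation holds on edges chosen in advance.

Several ingredients are borrowed. Taking many copies of an almost Ramsey graph that share a vertex at which every color must appear is the starting point of~\cite[Section~7]{RS} and of~\cite{BL}. The claw construction in~\cite{BL} also restricts the color of an edge through an extremal choice. Our pigeonhole step is the partite amalgamation of Ne\v{s}et\v{r}il and R\"odl~\cite{NR79}, which Gruslys~\cite{Gruslys} used in a similar way to obtain graphs that are vertex-Ramsey but not edge-Ramsey. The idea of finding a place where a coloring is a function of a reference coloring, and then spreading this information, appears in the work of Greenwell and Lov\'asz~\cite{GL} on uniquely colorable graphs; canonical colorings of this kind are also used in~\cite{BMP}. What we add is Lemma~\ref{lem:test} and the way it combines with the amalgamation.

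\subsection{Three-connected graphs}

Boyadzhiyska and Lesgourgues conjectured that their theorem remains true whenever each $H_i$ is $3$-connected or a triangle~\cite[Conjecture~5.3]{BL}. Our argument uses very little about cliques, and with one classical result of Erd\H{o}s and Hajnal~\cite{EH} it proves this conjecture as well (Theorem~\ref{thm:3conn}).

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions and the statement of Theorem~\ref{thm:main}, and Section~\ref{sec:proof} contains its proof. The extension to $3$-connected graphs, on which nothing else depends, is in Section~\ref{sec:3conn}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and a \emph{coloring} is an edge-coloring with colors from $[q]$. The \emph{distance} between two edges is the least distance between an end of one and an end of the other. Every star has a designated center, and its other vertices are its \emph{leaves}; a single vertex and a single edge count as stars. For a set $W$ of neighbors of a vertex $x$, we write $xW=\{xw:w\in W\}$.

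The next three definitions are equivalent to those in~\cite{BL}. In them, $\cT=(H_1,\ldots,H_q)$ is any tuple of graphs.

\begin{definition}[Set-determiners and set-senders]
Let $X\subseteq[q]$ be nonempty. A graph with a \emph{signal edge} $e$ is an \emph{$X$-determiner} if the set of colors that $e$ receives in its $\cT$-free colorings is exactly $X$. A graph with signal edges $e$ and $f$ is a \emph{positive $X$-sender} if the set of pairs $(\phi(e),\phi(f))$ arising from its $\cT$-free colorings $\phi$ is exactly $\{(i,i):i\in X\}$. For $|X|\geq2$, it is a \emph{negative $X$-sender} if this set is exactly $\{(i,j)\in X^2:i\neq j\}$.
\end{definition}

To \emph{attach} one of these gadgets to a graph $G$, we take their disjoint union and identify each signal edge with a chosen edge of $G$.

\begin{definition}[Safe]
A set-determiner or set-sender is \emph{safe} if every permitted color, or pair of colors, on its signal edges is realized by a $\cT$-free coloring $\phi$ with the following property. However the gadget is attached to any graph $G$, a coloring of the resulting graph that extends $\phi$ is $\cT$-free if and only if its restriction to $G$ is $\cT$-free.
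\end{definition}

\begin{definition}[Distinguishable]
A \emph{class} of $\cT$ is a set of the form $\{j\in[q]:H_j\cong H_i\}$ with $i\in[q]$. The tuple $\cT$ is \emph{distinguishable} if every class $X$ has a safe $X$-determiner and, when $|X|\geq2$, safe positive and negative $X$-senders.
\end{definition}

From now until the end of Section~\ref{sec:proof}, we fix $\cT=(K_{t_1},\ldots,K_{t_q})$ with $q\geq2$ and all $t_i\geq3$. Each graph that we build will carry a reference coloring.

\begin{definition}[Painted graphs]
A \emph{painted graph} is a graph with a fixed $\cT$-free coloring, called its \emph{paint} and always denoted by $\chi$. Subgraphs and copies inherit the paint. An \emph{extension} of a painted graph $A$ is a painted graph containing $A$ as an induced subgraph. A coloring $\phi$ \emph{follows} a map $\sigma\colon[q]\to[q]$ on a set of edges, or on a subgraph, if $\phi(e)=\sigma(\chi(e))$ for each of its edges $e$.
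\end{definition}

If the common vertices of painted graphs $G_1$ and $G_2$ induce the same painted star $A$ in both, we say that $G_1\cup G_2$ is obtained by \emph{gluing along $A$}.

\begin{obs}[Gluing]\label{obs:glue}
In this situation, $G_1\cup G_2$ is an extension of both $G_1$ and $G_2$, and the distances between vertices of $G_1$ are unchanged.
\end{obs}

\begin{proof}
Both graphs are induced in the union, and each clique lies in one of them, so the combined paint is $\cT$-free. A path that leaves $G_1$ and returns to it spends at least two edges between two vertices of $A$, and these vertices are within distance two in $A$.
\end{proof}

Safeness comes from a standard distance condition (compare~\cite[Section~2]{BL}).

\begin{lemma}\label{lem:safe}
Every set-determiner is safe, and so is every set-sender whose signal edges are at distance at least four.
\end{lemma}

\begin{proof}
Attaching a determiner is a gluing along an edge, so the first statement follows from Observation~\ref{obs:glue}. Now attach a sender $S$ with signal edges $e,f$ to a graph $G$, and let $K$ be a clique in the resulting graph. If $V(K)\subseteq V(G)$, then $K\subseteq G$, because $S$ has no edge between $e$ and $f$. Otherwise, the vertices of $K$ outside $G$ are pairwise adjacent in $S$, so their neighborhood in $S$ cannot meet both $e$ and $f$. Then $K$ is a clique of $S-V(e)$ or of $S-V(f)$. Hence a coloring that is $\cT$-free on both $G$ and $S$ is $\cT$-free.
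\end{proof}

We can now state the theorem.

\begin{theorem}[{Boyadzhiyska and Lesgourgues~\cite[Theorem~2.9]{BL}}]\label{thm:main}
For all $q\geq2$ and $t_1,\ldots,t_q\geq3$, the tuple $(K_{t_1},\ldots,K_{t_q})$ is distinguishable.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The main step is to control the colors on a star.

\begin{prop}\label{prop:star}
Every painted star $A$ has an extension $G$ such that every $\cT$-free coloring of $G$ follows some permutation of $[q]$ on $A$.
\end{prop}

We prove this in Sections~\ref{sec:test} and~\ref{sec:amalg}, where $A$ is a fixed painted star with center $x$. In Section~\ref{sec:final} we link such stars along paths to obtain the gadgets.

\subsection{Testing edges}\label{sec:test}

We first reduce the task to controlling some other edges at $x$, on which it suffices to follow an arbitrary map.

\begin{lemma}\label{lem:test}
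There are an extension $\Gamma$ of $A$ and a nonempty set $W$ of neighbors of $x$ in $V(\Gamma)\setminus V(A)$ with the following properties.
\begin{enumerate}
\item\label{it:far} No vertex of $W$ is adjacent to a leaf of $A$.
\item\label{it:force} If a $\cT$-free coloring $\phi$ of $\Gamma$ follows a map $\sigma$ on $xW$, then $\sigma$ is a permutation and $\phi$ follows $\sigma$ on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the edges of a large complete graph one at a time. By Ramsey's theorem, we reach a graph $F$ with nonadjacent vertices $x,y$ such that $F$ has a $\cT$-free coloring and $F+xy$ has none. In a $\cT$-free coloring of $F$, every color appears at $x$, since a missing color could be given to $xy$. For $i\in[q]$, let
\[
m_i=\text{the least number of edges of color $i$ at $x$ in a $\cT$-free coloring of $F$},
\]
so that $m_i\geq1$. Let $F_i$ be the graph $F$ painted with a coloring that attains $m_i$. In every gluing below, the vertex $x$ of $F_i$ is identified with the center $x$ of $A$.

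To \emph{test} an edge $xu$ painted $i$, we glue on a new copy of $F_i$ along $xu$, using one of the $m_i$ edges at $x$ that are painted $i$ in $F_i$. We build $\Gamma$ from $A$ in three rounds:
\begin{enumerate}[label=(\arabic*)]
\item test every edge of $A$;
\item test every edge at $x$ that was created in round~(1);
\item glue on one further copy of each of $F_1,\ldots,F_q$ along the single vertex $x$.
\end{enumerate}
Let $W$ consist of the neighbors of $x$ created in rounds~(2) and~(3). The copies added in these rounds contain no leaf of $A$, which gives~\ref{it:far}.

Let $\phi$ and $\sigma$ be as in~\ref{it:force}, and consider the copy of $F_i$ from round~(3). Under $\phi$, all $q$ colors appear on its edges at $x$. Hence $\sigma$ is surjective, and so it is a permutation. Exactly $m_i$ of these edges then have color $\sigma(i)$, which shows that $m_{\sigma(i)}\leq m_i$. The two sides have the same sum over $i\in[q]$, and therefore
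\begin{equation}\label{eq:m}
m_{\sigma(i)}=m_i\qquad\text{for all }i\in[q].
\end{equation}

Next consider a copy of $F_i$ that tests an edge $xu$, and suppose that $\phi$ follows $\sigma$ on its other edges at $x$. Exactly $m_i-1$ of those edges have color $\sigma(i)$. By~\eqref{eq:m}, the copy has at least $m_i$ edges of color $\sigma(i)$ at $x$. So $\phi(xu)=\sigma(i)$, that is, $\phi$ follows $\sigma$ on the tested edge too. Applying this to the tests of round~(2), and then to those of round~(1), proves~\ref{it:force}.
\end{proof}

\subsection{The amalgamation step}\label{sec:amalg}

We now arrange many copies of $\Gamma$ around $A$ so that, in every coloring, one of them satisfies the hypothesis on $xW$ in Lemma~\ref{lem:test}\ref{it:force}.

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Take $\Gamma$ and $W$ from Lemma~\ref{lem:test}, and let $n=q^q|W|$. We construct extensions $G_0,\ldots,G_n$ of $A$, in which some vertices outside $A$ carry a label from $[n]$, such that
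\begin{equation}\label{eq:inv}
\text{for each $k\in[n]$, the vertices labeled $k$ and $V(A)$ induce a star with center $x$.}
\end{equation}

To form $G_0$, take a copy $\Gamma_I$ of $\Gamma$ for each set $I\subseteq[n]$ of size $|W|$, label its copy of $W$ bijectively with $I$, and glue all these graphs along $A$. Then~\eqref{eq:inv} holds by Lemma~\ref{lem:test}\ref{it:far}.

Given $G_{j-1}$, let $V$ be its set of vertices labeled $j$. Enlarge $A$ to a star $A'$ by adding, for each $i\in[q]$, a set $L_i$ of $q|V|$ new leaves, with $xL_i$ painted $i$. For every injection $\iota\colon V\to L_1\cup\dots\cup L_q$ satisfying $\iota(v)\in L_{\chi(xv)}$ for all $v$, glue a new labeled copy of $G_{j-1}$ to $A'$, identifying $A$ with $A$ and each $v\in V$ with $\iota(v)$. By~\eqref{eq:inv}, these are gluings along induced stars. Let $G_j$ be the result. Its vertices labeled $j$ are leaves of the induced star $A'$, while a vertex with any other label has all its edges in its own copy of $G_{j-1}$. Thus~\eqref{eq:inv} still holds.

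Let $\phi$ be a $\cT$-free coloring of $G=G_n$. In any copy of $G_j$, each set $xL_i$ contains $|V|$ edges to which $\phi$ gives the same color, say $\sigma_j(i)$. Some injection $\iota$ uses only the leaves on these edges. In the corresponding copy of $G_{j-1}$, the coloring $\phi$ follows $\sigma_j$ on the edges from $x$ to the vertices labeled $j$. Applying this for $j=n,n-1,\ldots,1$, each time inside the copy just found, we obtain a copy of $G_0$ in which this statement holds for every $j\in[n]$.

There are only $q^q$ maps from $[q]$ to $[q]$, so there are a map $\sigma$ and a set $I\subseteq[n]$ of size $|W|$ with $\sigma_j=\sigma$ for all $j\in I$. In the graph $\Gamma_I$ of our copy of $G_0$, the coloring $\phi$ follows $\sigma$ on $xW$. All copies share the original star $A$, so Lemma~\ref{lem:test}\ref{it:force} completes the proof.
\end{proof}

\subsection{From stars to senders and determiners}\label{sec:final}

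\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a class and let $i,j\in X$, possibly with $i=j$. Let $M$ be the disjoint union of an edge $e$ painted $i$, an edge $f$ painted $j$, and, for each $k\in[q]$, a copy of $K_{t_k-1}$ painted $k$. Add a disjoint star $Z$ with edges $zu_1,\ldots,zu_q$, where $zu_k$ is painted $k$. For each edge $ab$ of $M$, painted $k$ say, add a new vertex $w$ and two edges $u_kw$ and $wa$ painted $k$. This creates no triangle, so the paint is still $\cT$-free, and
\[
z\,u_k\,w\,a\,b
\]
is an induced path painted $k$. Finally, along $Z$ and along every two-edge subpath of each of these paths, glue on the extension given by Proposition~\ref{prop:star}. Call the resulting painted graph $S$.

Let $\phi$ be a $\cT$-free coloring of $S$. It follows some permutation $\sigma$ on $Z$. Consecutive edges of each path have the same paint, so they receive the same color under $\phi$. Hence $\phi$ follows $\sigma$ on $M$. In particular, there is a copy of $K_{t_k-1}$ in color $\sigma(k)$, and so $t_{\sigma(k)}\geq t_k$ for every $k$. Summing over $k$ shows that equality always holds, and thus $\sigma(X)=X$. The colors $\phi(e)=\sigma(i)$ and $\phi(f)=\sigma(j)$ therefore lie in $X$, and they are equal if and only if $i=j$. Conversely, every such pair of colors occurs, because permuting the colors of $X$ in the paint gives a $\cT$-free coloring.

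So $S$ is a positive $X$-sender if $i=j$ and a negative $X$-sender if $i\neq j$. In either case it is also an $X$-determiner with signal edge $e$. Before the gluings, every path from $e$ to $f$ passes through $Z$ and has length at least four. By Observation~\ref{obs:glue}, their distance in $S$ is also at least four, and Lemma~\ref{lem:safe} shows that the gadgets are safe.
\end{proof}

\section{Extension to three-connected graphs}\label{sec:3conn}

In this section we prove~\cite[Conjecture~5.3]{BL}.

\begin{theorem}\label{thm:3conn}
Let $q\geq2$ and $\cT=(H_1,\ldots,H_q)$, where each $H_i$ is $3$-connected or isomorphic to $K_3$. Then $\cT$ is distinguishable.
\end{theorem}

Fix such a tuple, define painted graphs with respect to it, and let $h=\max_i|V(H_i)|$. Gluing along a star may now create new copies of $H_i$, so we replace the amalgamation step by the following result.

\begin{theorem}[Erd\H{o}s and Hajnal~\cite{EH}]\label{thm:EH}
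For all integers $k,r,g\geq2$, there is a finite $k$-uniform hypergraph whose vertex--hyperedge incidence graph has no cycle of length at most $2g$, and in which every $r$-coloring of the vertices has a monochromatic hyperedge.
\end{theorem}

We first adapt the two facts from Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:glue3}
\leavevmode
\begin{enumerate}
\item\label{it:glue3} Observation~\ref{obs:glue} holds for $\cT$ provided that distinct leaves of $A$ are at distance greater than $h$ in $G_2-x$, where $x$ is the center of $A$.
\item\label{it:safe3} Every set-determiner is safe, and so is every set-sender whose signal edges are at distance greater than $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a copy of some $H_i$. Deleting at most two vertices does not disconnect $K$. So if a nonempty set $C\subseteq V(K)$ has at most two neighbors in $K-C$, then $V(K)$ consists of $C$ and these neighbors.

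For~\ref{it:glue3}, it suffices to show that any such $K$ in $G_1\cup G_2$ lies in $G_1$ or in $G_2$. If $K\not\subseteq G_1$, let $C$ be the vertex set of a component of $K-V(G_1)$. Its neighbors in $K-C$ lie in $A$, and by the distance condition at most one of them is a leaf. Hence $K\subseteq G_2$.

For determiners, \ref{it:safe3} follows from~\ref{it:glue3}. Now attach a sender $S$ with signal edges $e,f$ to a graph $G$, and consider a copy $K\not\subseteq G$ in the resulting graph. Then $K-V(G)$ has a component, with vertex set $C$ say. The edges of $K$ leaving $C$, viewed as edges of $S$, cannot meet both $e$ and $f$, as this would give a path of length at most $h$ between $e$ and $f$. So $C$ has at most two neighbors in $K-C$, and $K$ lies in $S-V(e)$ or in $S-V(f)$.
\end{proof}

\begin{prop}\label{prop:star3}
Proposition~\ref{prop:star} holds for $\cT$. Moreover, if $x$ is the center of $A$, then $G$ can be chosen so that distinct leaves of $A$ are at distance greater than $h$ in $G-x$.
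\end{prop}

\begin{proof}
Each $H_i$ has minimum degree at least two, so we can define $F_1,\ldots,F_q$ and tests as in Lemma~\ref{lem:test}. Gluing along a vertex or an edge is allowed by Lemma~\ref{lem:glue3}\ref{it:glue3}. Build $\Gamma$ as before, but with $h$ rounds of tests instead of two, where each round after the first tests the edges at $x$ created in the previous round. Let $W$ consist of the neighbors of $x$ created in the last round of tests or in the $q$ further copies. Going back through the rounds proves Lemma~\ref{lem:test}\ref{it:force} as before. In $\Gamma-x$, distinct leaves of $A$ lie in different components. Also, a path in $\Gamma-x$ from a leaf to $W$ contains a vertex created in each round of tests, so it has length at least $h$.

Take $\cH$ from Theorem~\ref{thm:EH} with $k=|W|$, $r=q^q$, and $g=h$. Add the vertex set $P=V(\cH)\times[q]$ to $A$, and join each $(p,i)\in P$ to $x$ by an edge painted $i$. For each hyperedge $E$, choose a bijection $p_E\colon W\to E$ and add a copy $\Gamma_E$ of $\Gamma$, identifying $A$ with $A$ and each $w\in W$ with $(p_E(w),\chi(xw))$. Call the resulting graph $G$. Two hyperedges share at most one vertex, so each edge of $G-x$ lies in exactly one $\Gamma_E$. The paint is thus well defined, and $A$ and all the $\Gamma_E$ are induced subgraphs. A path in $G-x$ that starts at a leaf of $A$ stays in one $\Gamma_E$ until it reaches $P$, which takes at least $h$ steps. This gives the distance condition.

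To see that the paint is $\cT$-free, we show that every cycle of length at most $h$ in $G-x$ lies in one $\Gamma_E$. If not, it splits into two or more maximal paths, each within a single $\Gamma_E$. The ends of these paths are leaves of $A$ or vertices of $P$. As the paths are shorter than $h$, each has both ends in $P$, and these ends have distinct first coordinates. The first coordinates and the hyperedges then form a closed non-backtracking walk of length at most $2h$ in the incidence graph of $\cH$, a contradiction. Now let $K\subseteq G$ be a copy of some $H_i$. The graph $K-x$ is $2$-connected or a single edge, so any two of its edges lie on a common cycle. Hence $K-x$, and with it $K$, lies in one $\Gamma_E$, where the paint is $\cT$-free.

Finally, let $\phi$ be a $\cT$-free coloring of $G$. Assign to each $p\in V(\cH)$ the map that sends $i\in[q]$ to the color of the edge from $x$ to $(p,i)$. All vertices of some hyperedge $E$ receive the same map $\sigma$. Then $\phi$ follows $\sigma$ on $xW$ in $\Gamma_E$, so $\sigma$ is a permutation and $\phi$ follows it on $A$.
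\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3conn}]
We repeat the construction of Section~\ref{sec:final} with two changes. In place of the cliques $K_{t_k-1}$, the graph $M$ contains a copy of $H_\ell$ painted $k$ for every pair $(k,\ell)$ such that $H_\ell$ contains no copy of $H_k$. In place of each path $u_kwa$, we use a path of length $h$ from $u_k$ to $a$, painted $k$.

Each edge of these new paths has an end of degree two that lies in no triangle. So before the gluings, every copy of a member of $\cT$ lies in $M$, and the paint is $\cT$-free. Now glue on the extensions from Proposition~\ref{prop:star3}. By Lemma~\ref{lem:glue3}\ref{it:glue3}, we obtain a painted graph $S$ in which $e$ and $f$ are at distance at least $2h$.

As before, every $\cT$-free coloring of $S$ follows a permutation $\sigma$ on $M$. For each $k$, the graph $H_{\sigma(k)}$ contains a copy of $H_k$, since otherwise $M$ would contain a copy of $H_{\sigma(k)}$ in color $\sigma(k)$. Going around the cycles of $\sigma$, we find that $H_{\sigma(k)}\cong H_k$ for all $k$, and so $\sigma(X)=X$. It follows as in Section~\ref{sec:final} that $S$ is the required sender and determiner, and these are safe by Lemma~\ref{lem:glue3}\ref{it:safe3}.
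\end{proof}

\section{Conclusion}

In Section~\ref{sec:final}, the two edges $e$ and $f$ can be replaced by an arbitrary painted graph $B$. The same proof then gives an extension of $B$ whose $\cT$-free colorings restrict on $B$ to exactly the colorings $\sigma\circ\chi$, where $\sigma$ ranges over the permutations of $[q]$ that preserve every class.

We have made no attempt to keep the gadgets small, and the repeated amalgamation makes them very large. It would be interesting to know whether, for tuples of cliques and fixed $q$, their order can be bounded by a polynomial in the Ramsey number of $\cT$.

\end{document}
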